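\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Shortcuts from shifted grids:\\ a short proof of the Azzam--Schul theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azzam and Schul proved that a connected set of finite length in $\R^d$ can be enlarged to a quasiconvex set while its length grows by a factor depending only on $d$. We give a short, elementary proof, with an absolute quasiconvexity constant. It uses no $\beta$-numbers, no Traveling Salesman Theorem and no results on spanners. The total length of the shortcuts is controlled by one telescoping inequality, which comes from averaging over the shifts of a cubical grid.
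\end{abstract}

\tableofcontents

\section{Statement of the theorem}

Write $\cH^1$ for one-dimensional Hausdorff measure. A set $E$ is \emph{$C$-quasiconvex} if any $x,y\in E$ are joined by a path in $E$ of length at most $C|x-y|$. Our aim is a new proof of the main theorem of \cite{AS}.

\begin{theorem}[Azzam--Schul]\label{t:main}
There is an absolute constant $C_2$, and for each $d\ge2$ a constant $C_1=C_1(d)$, with the following property. To every $K\subset\R^d$ there corresponds a connected set $\tilde\Gamma\subset\R^d$ such that
\begin{enumerate}
\item[(i)] $K\subset\tilde\Gamma$;
\item[(ii)] $\cH^1(\tilde\Gamma)\le C_1\cH^1(\Gamma)$ whenever $\Gamma$ is connected and contains $K$;
\item[(iii)] $\tilde\Gamma$ is $C_2$-quasiconvex.
\end{enumerate}
\end{theorem}

The planar case is due to Jones \cite{J}, whose proof uses conformal mapping; see also Bishop \cite{B} and, for finite sets, Dumitrescu and T\'oth \cite{DT}. The proof in \cite{AS} is the only earlier one we know for $d\geq3$. It combines the Traveling Salesman Theorem of Jones and Okikiolu \cite{J,O}, a stopping time on sums of $\beta$-numbers, and a geometric case analysis that finds the routes. The proof below needs none of these. Its only outside ingredients are classical compactness and semicontinuity theorems, used in the last step to pass from finite sets to general ones.

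If $K$ is finite and short routes are required only between points of $K$, the problem becomes that of finding a \emph{light spanner}. These exist in $\R^d$ \cite{DNS,NS}, and in doubling metric spaces \cite{G,BLW}. Our first step, Proposition \ref{p:graph}, is a weak form of those results, so only its proof is a contribution. That proof borrows two ideas. Building clusters from small scales to large, and paying for new edges out of the sum of their diameters, is the method of Borradaile, Le and Wulff-Nilsen \cite{BLW} and of Le and Solomon \cite{LS}. Averaging over shifted grids is familiar from Hochbaum and Maass \cite{HM} and Arora \cite{A}. Here the average is combined with a count of cubes, and this replaces the several phases and cases in which \cite{BLW} builds its clusters.

Theorem \ref{t:main} asks for more than a spanner, since points in the interiors of edges must be well connected too. For this we keep two devices of Azzam and Schul \cite[Lemmas 3.1 and 4.1]{AS}: a net of Whitney type, and edges whose slightly enlarged diametral ball contains no other vertex. The second is a variant of the Gabriel graph \cite{GS}. We prove what we need about both. The outcome, Proposition \ref{p:network}, converts an arbitrary spanner into a quasiconvex set with constants independent of the dimension.

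A related theorem for uniformly rectifiable sets of higher dimension, in which quasiconvexity is replaced by a Poincar\'e inequality and one ambient dimension is added, has been proved by Hyde, Villa and Violo \cite{HVV}.

\subsection{Organization}
Section \ref{s:tools} contains notation and a counting lemma. In Section \ref{s:shortcuts} we construct a short graph with good routes between its vertices. In Section \ref{s:routes} we obtain good routes between all points and finish the proof. A closing subsection, on which nothing else depends, deduces the Hilbert space theorem of \cite{AS} for Reifenberg flat sets.

\section{Notation and tools}\label{s:tools}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ absolute, and $a\lesssim_d b$ if $C$ may depend on $d$. Balls $B(x,r)$ are open and cubes are closed.

A \emph{graph on} a finite set $X\subset\R^d$ is a collection $G$ of segments, called edges, whose endpoints are in $X$. The sum of their lengths is $\ell(G)$ and their union is $[G]$. For $x,y\in X$, let $\rho_G(x,y)$ be the least length of a path of edges from $x$ to $y$; such a path passes from one edge to the next only at a common endpoint. We say that $G$ has \emph{stretch} $t\geq1$ if $\rho_G(x,y)\le t|x-y|$ for all $x,y\in X$.

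\subsection{Nets}
Let $r$ be a positive function on $\R^d$, possibly constant. A set $V$ is \emph{$r$-separated} if
\[
|a-b|\ge\max\{r(a),r(b)\}\qquad\text{for distinct }a,b\in V.
\]
An \emph{$r$-net} of a set $A$ is a maximal $r$-separated subset of $A$.

\begin{lemma}\label{l:count}
If $A$ is connected and $V\subset A$ is $r$-separated and has at least two points, then $\sum_{v\in V}r(v)\le2\cH^1(A)$.
\end{lemma}

\begin{proof}
The balls $B_v=B(v,r(v)/2)$ are disjoint, and none contains $A$. By connectedness, the $1$-Lipschitz function $z\mapsto|z-v|$ maps $A\cap B_v$ onto $[0,r(v)/2)$. Hence $\cH^1(A\cap B_v)\ge r(v)/2$. Now sum over $v$.
\end{proof}

In particular, if $A$ is connected, $\cH^1(A)<\infty$ and $\inf r>0$, then every $r$-separated subset of $A$ extends to a finite $r$-net of $A$.

\subsection{Limits of continua}
We use the following theorem of Blaschke and Go\l\k{a}b; see \cite[Chapter 3]{F} for $\R^d$ and \cite{AO} for metric spaces.

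\begin{theorem}\label{t:golab}
Let $E_n$ be nonempty compact connected subsets of a compact metric space. Some subsequence converges in the Hausdorff distance to a compact connected set $E$, and $\cH^1(E)\le\sup_n\cH^1(E_n)$.
\end{theorem}

\subsection{Outline}
We go through the scales from small to large. Whenever the part of $\Gamma$ in a cube has too large a diameter in the graph built so far, we add a bounded number of edges there. Such a cube pays for its edges in one of two ways. If $\Gamma$ hangs together inside it, the repair lowers the sum of the graph diameters of the cubes. If not, the next grid needs fewer cubes to cover $\Gamma$ than one would expect from the change of scale. A single potential records both savings.

The edges of the resulting graph may come very close to one another. We therefore reroute them along segments that stay away from all other vertices. Two such segments can approach each other only near a common endpoint, and there they form a definite angle.

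\section{Constructing the shortcuts}\label{s:shortcuts}

\begin{proposition}\label{p:graph}
Let $\Gamma\subset\R^d$ be connected with $\cH^1(\Gamma)<\infty$, and let $F\subset\Gamma$ be finite with at least two points. There are a finite set $X$ with $F\subset X\subset\Gamma$ and a graph $G$ on $X$ of stretch $128$ such that $\ell(G)\lesssim_d\cH^1(\Gamma)$.
\end{proposition}

Let $\delta$ be the least distance between two points of $F$, and let $X$ be a $\delta$-net of $\Gamma$ containing $F$. By Lemma \ref{l:count},
\begin{equation}\label{e:X}
\delta\,\#X\le2\cH^1(\Gamma).
\end{equation}
Let $\pi:\Gamma\to X$ send each point to a nearest point of $X$. For a cube $Q$ put $X(Q)=\pi(\Gamma\cap Q)$. Then $X\cap Q\subset X(Q)$ and $\diam X(Q)\le\diam Q+2\delta$.

\subsection{Bad blocks and their repair}
Fix an orthonormal basis of $\R^d$. A \emph{grid} is a tiling of $\R^d$ by cubes, obtained from the standard one by scaling and translation. Put $D_k=2\delta\cdot4^k$. For $k\ge0$ we construct a grid of cubes of diameter $D_k$ and a graph $G_k$ on $X$, with $G_0\subset G_1\subset\cdots$. Let $\cQ_k$ be the finite family of those cubes of the $k$th grid that meet $\Gamma$. For any cube $Q$ meeting $\Gamma$, let
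\[
w_k(Q)=\max\{\rho_{G_k}(x,y):x,y\in X(Q)\}.
\]
We shall maintain the bound
\begin{equation}\label{e:inv}
w_k(Q)\le4D_k\qquad\text{for all }Q\in\cQ_k,
\end{equation}
and follow the potential
\[
\Phi_k=\sum_{Q\in\cQ_k}w_k(Q)+4D_k(\#\cQ_k-1)\ \ge0.
\]

To start, take any grid of diameter $D_0$, and let $G_0$ join all pairs in $X$ at distance at most $4\delta$. Then \eqref{e:inv} holds. The degrees in $G_0$ are $\lesssim_d1$, and $\#\cQ_0\lesssim_d\#X$ because the balls $B(x,\delta)$, $x\in X$, cover $\Gamma$. So by \eqref{e:X},
\begin{equation}\label{e:start}
\ell(G_0)+\Phi_0\lesssim_d\cH^1(\Gamma).
\end{equation}

Suppose stage $k$ is complete, and write $D=D_k$. Keeping every fourth hyperplane of the $k$th grid in each coordinate direction produces a \emph{coarser grid}, of diameter $4D$. There are $4^d$ coarser grids. A \emph{block} is a cube of any one of them that meets $\Gamma$. Call a block $B$ \emph{bad} if $w_k(B)>16D$.

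For each bad block $B$, choose one point of $X(Q)$ for every $Q\in\cQ_k$ contained in $B$, and join the chosen points in pairs. This takes at most $16^d$ edges, each of length at most $4D+2\delta\le5D$. Let $G_{k+1}$ be $G_k$ together with all these edges. By \eqref{e:inv}, a bad block now has $w_{k+1}(B)\le4D+5D+4D=13D$. Therefore every block satisfies
\begin{equation}\label{e:repair}
w_{k+1}(B)+3D\,\mathbf 1_{\{B\text{ bad}\}}\le\min\{w_k(B),16D\}.
\end{equation}
Since $16D=4D_{k+1}$, any coarser grid satisfies \eqref{e:inv} at stage $k+1$. As the $(k+1)$st grid we take one that makes $\Phi_{k+1}$ smallest.

\subsection{The total length}
Let $b_k$ be the number of bad blocks at stage $k$, in all $4^d$ coarser grids together.

\begin{lemma}\label{l:potential}
$\Phi_{k+1}+3\cdot4^{-d}D_kb_k\le\Phi_k$.
\end{lemma}

\begin{proof}
Call two cubes of $\cQ_k$ adjacent if they share a facet and this facet meets $\Gamma$. This makes $\cQ_k$ a connected graph. Indeed, finitely many closed cubes cover the connected set $\Gamma$, so any two of them are linked by a chain in which consecutive cubes share a point of $\Gamma$; and the cubes containing a given point are linked through facets containing that point. Fix a spanning tree $T$ of this graph.

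For a block $B$, let $c(B)\ge1$ be the number of components of the forest that $T$ induces on the cubes contained in $B$. We claim that
\begin{equation}\label{e:block}
\min\{w_k(B),16D\}\le\sum_{Q\in\cQ_k,\ Q\subset B}w_k(Q)+16D\,(c(B)-1).
\end{equation}
This is immediate if $c(B)\ge2$. If $c(B)=1$, any two cubes of $\cQ_k$ in $B$ are joined by a simple path of $T$ inside $B$. The sets $X(Q)$ of consecutive cubes on the path intersect, so $w_k(B)\le\sum_{Q\subset B}w_k(Q)$. This proves \eqref{e:block}.

Let $\cB$ be the family of blocks of one coarser grid. Let $b(\cB)$ be the number of bad ones, and let $e(\cB)$ be the number of edges of $T$ that join cubes in different members of $\cB$. Deleting these edges cuts $T$ into $e(\cB)+1$ pieces, so $\sum_{B\in\cB}c(B)=e(\cB)+1$. Combine \eqref{e:repair} with \eqref{e:block} and sum over $\cB$:
\[
\Big[\sum_{B\in\cB}w_{k+1}(B)+16D(\#\cB-1)\Big]+3D\,b(\cB)\le\sum_{Q\in\cQ_k}w_k(Q)+16D\,e(\cB).
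\]
By the choice of the $(k+1)$st grid, the bracket is at least $\Phi_{k+1}$. Now average over the $4^d$ coarser grids. The average of $b(\cB)$ is $4^{-d}b_k$. Each of the $\#\cQ_k-1$ edges of $T$ is counted in $e(\cB)$ for exactly one quarter of the grids, so the average of the right side is $\Phi_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:graph}]
Let $G_\infty=\bigcup_kG_k$, a graph on $X$. Summing Lemma \ref{l:potential} over $k$ and using \eqref{e:start} gives
\[
\ell(G_\infty)\le\ell(G_0)+5\cdot16^d\sum_kD_kb_k\le\ell(G_0)+2\cdot64^d\,\Phi_0\lesssim_d\cH^1(\Gamma).
\]

Suppose that $x,y\in X$ are distinct and that, in the chosen basis,
\begin{equation}\label{e:diag}
\sqrt d\,\|x-y\|_\infty<2|x-y|.
\end{equation}
Take the least $k\ge0$ with $D_k\ge2|x-y|$. Since $|x-y|\ge\delta$, we have $D_k\le8|x-y|$. By \eqref{e:diag}, $\|x-y\|_\infty$ is less than the side length $D_k/\sqrt d$ of the $k$th grid, so $x$ and $y$ lie in a common block at stage $k$. Then \eqref{e:repair} gives
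\[
\rho_{G_\infty}(x,y)\le16D_k\le128|x-y|.
\]

Every unit vector has coordinates $(1,\dots,1)/\sqrt d$ in some orthonormal basis, and \eqref{e:diag} is an open condition on the direction of $x-y$. By compactness of the sphere, there is a finite list of bases, depending only on $d$, such that every pair $x\neq y$ satisfies \eqref{e:diag} in one of them. Let $G$ be the union of the graphs $G_\infty$ built from these bases.
\end{proof}

\section{Finding routes between all points}\label{s:routes}

\begin{proposition}\label{p:network}
Let $G$ be a graph of stretch $t$ on a finite set $X$ with at least two points. There is a finite union of segments $E$, containing $X$ and contained in its convex hull, such that $\cH^1(E)\le C\ell(G)$ and $E$ is $Ct$-quasiconvex. The constant $C$ is absolute.
\end{proposition}

\subsection{A net of Whitney type}
Put $\ve=10^{-4}$, let $\delta$ now be the least distance between two points of $X$, and set
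\[
r(z)=\delta+\ve\dist(z,X).
\]
The function $r$ is $\ve$-Lipschitz, and $X$ is $r$-separated. Extend $X$ to an $r$-net $V_0$ of the connected set $[G]$. For $v\in V_0$ let $v^*$ be a nearest point of $X$. Put
\[
S=[G]\cup\bigcup_{v\in V_0}[v,v^*],
\]
and extend $V_0$ to an $r$-net $V$ of the connected set $S$.

By the maximality of $V_0$, a point $u\in V\setminus V_0$ is not in $[G]$. It therefore lies on some $[v,v^*]$ with $v\in V_0$. Then $v^*$ is also a nearest point of $X$ to $u$, and we set $u^*=v^*$. Thus
\begin{equation}\label{e:spoke}
[u,u^*]\subset S\quad\text{and}\quad|u-u^*|\le r(u)/\ve\qquad\text{for all }u\in V.
\end{equation}
Let $G'$ be the graph on $V$ made of $G$ and the edges $[u,u^*]$, $u\in V\setminus X$. All its edges lie in $S$.

\begin{lemma}\label{l:spokes}
The graph $G'$ has stretch $5t/\ve$, and $\ell(G')\lesssim\ell(G)$.
\end{lemma}

\begin{proof}
By \eqref{e:spoke} and Lemma \ref{l:count}, applied first to $V_0\subset[G]$ and then to $V\subset S$,
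\[
\cH^1(S)\le(1+2/\ve)\,\ell(G),\qquad\ell(G')\le\ell(G)+(2/\ve)\,\cH^1(S).
\]
If $a,b\in V$ are distinct, then $|a-a^*|$ and $|b-b^*|$ are at most $|a-b|/\ve$, by \eqref{e:spoke} and separation. Travelling through $a^*$ and $b^*$ gives
\[
\rho_{G'}(a,b)\le\big(2/\ve+t(1+2/\ve)\big)|a-b|\le(5t/\ve)|a-b|.\qedhere
\]
\end{proof}

\subsection{Points that are not vertices}
For distinct $a,b\in V$, call the segment $[a,b]$ \emph{clear} if
\[
\Big|c-\frac{a+b}2\Big|\ge\Big(\frac12+\ve\Big)|a-b|\qquad\text{for all }c\in V\setminus\{a,b\}.
\]
In that case the triangle inequality through the midpoint gives
\begin{equation}\label{e:clear}
|p-c|\ge\dist(p,\{a,b\})+\ve|a-b|\qquad\text{for }p\in[a,b],\ c\in V\setminus\{a,b\}.
\end{equation}
In particular $\dist(p,V)=\dist(p,\{a,b\})$.

\begin{lemma}\label{l:interior}
If a graph $H$ on $V$ has stretch $s$ and all its edges are clear, then $[H]$ is $(5s/\ve)$-quasiconvex.
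\end{lemma}

\begin{proof}
Let $p,q\in[H]$. We may assume that they lie on different edges.

Suppose the two edges have no common endpoint. Let $p\in[a,b]$, and let $c$ be the endpoint of the other edge that is nearest to $q$. By \eqref{e:clear},
\[
\dist(p,V)+\ve|a-b|\le|p-c|\le|p-q|+\dist(q,V)\le2|p-q|+\dist(p,V).
\]
So $|a-b|\le2|p-q|/\ve$, and $p$ is within $|p-q|/\ve$ of an endpoint of its edge. By symmetry, so is $q$. The route through these two endpoints has length at most $\big(2/\ve+s(1+2/\ve)\big)|p-q|\le(5s/\ve)|p-q|$.

Suppose instead that $p\in[a,b]$ and $q\in[a,c]$, where $b\neq c$ and $|a-c|\le|a-b|$. Let $u,u'$ be the unit vectors pointing from $a$ to $b$ and to $c$. Applying \eqref{e:clear} to the point $a+|a-c|u$ of $[a,b]$ gives $|u-u'|\ge\ve$. With $\alpha=|p-a|$ and $\beta=|q-a|$,
\[
|p-q|^2=(\alpha-\beta)^2+\alpha\beta|u-u'|^2\ge\frac{\ve^2}4(\alpha+\beta)^2.
\]
So the route through $a$ has length at most $2|p-q|/\ve$.
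\end{proof}

\subsection{The rerouting lemma}
A \emph{clear path} is a path of edges all of which are clear segments. It need not lie in $S$.

\begin{lemma}\label{l:reroute}
If $a,b\in V$ are distinct and $[a,b]\subset S$, then $a$ and $b$ are joined by a clear path of length at most $216|a-b|$.
\end{lemma}

\begin{proof}
For distinct $a,b\in V$ put $\tau(a,b)=|a-b|/\max\{r(a),r(b)\}\ge1$.

\emph{Step 1: any distinct $a,b\in V$ with $\tau(a,b)\le6$ are joined by a clear path of length at most $\tau(a,b)^2|a-b|$.} We use induction on $\tau$, which takes finitely many values. Write $\lambda=|a-b|$ and $R=\max\{r(a),r(b)\}$. Since $\lambda\le6R$,
\[
\min\{r(a),r(b)\}\ge R-\ve\lambda\ge0.999R\ge\lambda/7.
\]
If $[a,b]$ is clear, we are done. If not, some $c\in V\setminus\{a,b\}$ is within $(\frac12+\ve)\lambda$ of its midpoint, and the parallelogram law gives
\[
|a-c|^2+|b-c|^2\le(1+3\ve)\lambda^2.
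\]
By separation, both terms on the left are at least $\lambda^2/49$. As $1+3\ve-\frac1{49}<0.99^2$, both $|a-c|$ and $|b-c|$ are at most $0.99\lambda$. Hence
\[
\tau(a,c)\le\frac{|a-c|}{0.999R}<\tau(a,b),
\]
and likewise for $\tau(b,c)$. By induction there is a clear path from $a$ through $c$ to $b$ of length at most
\[
\frac{|a-c|^3+|b-c|^3}{(0.999R)^2}\le\frac{0.99\,(1+3\ve)}{0.999^2}\cdot\frac{\lambda^3}{R^2}\le\tau(a,b)^2\lambda.
\]

\emph{Step 2: a segment $[a,b]\subset S$.} Put $z_0=a$. As long as $|z_i-b|\ge r(z_i)$, let $z_{i+1}$ be the point of $[z_i,b]$ at distance $r(z_i)$ from $z_i$. This stops at some $z_n$, with $n\ge1$ by separation, and $\sum_{i<n}r(z_i)\le|a-b|$. Since $V$ is an $r$-net of $S$, there are $v_i\in V$ with
\[
|z_i-v_i|<\max\{r(z_i),r(v_i)\}\le r(z_i)+\ve|z_i-v_i|,
\]
and we may take $v_0=a$ and $v_n=b$. Thus $|z_i-v_i|\le2r(z_i)$, and for $i<n$
\[
|v_i-v_{i+1}|\le(5+2\ve)\,r(z_i),\qquad r(v_i)\ge(1-2\ve)\,r(z_i).
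\]
So either $v_i=v_{i+1}$ or $\tau(v_i,v_{i+1})\le6$. By Step 1, $v_i$ and $v_{i+1}$ are joined by a clear path of length at most $36\cdot6\,r(z_i)$. Concatenate these paths.
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Proposition \ref{p:network}]
Replace every edge of $G'$ by the clear path from Lemma \ref{l:reroute}, and let $H$ be the graph on $V$ formed by all the segments used. By Lemma \ref{l:spokes}, $\ell(H)\le216\,\ell(G')\lesssim\ell(G)$, and $H$ has stretch $216\cdot5t/\ve$. In particular $E=[H]$ contains $X$. It lies in the convex hull of $X$ because $V$ does. By Lemma \ref{l:interior} it is $(5400\,t/\ve^2)$-quasiconvex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L$ be the infimum of $\cH^1(\Gamma)$ over connected sets $\Gamma\supset K$. If $L=\infty$, take $\tilde\Gamma=\R^d$. If $K$ has at most one point, take $\tilde\Gamma=K$. Otherwise $0<\diam K\le L<\infty$, and we fix a connected $\Gamma\supset K$ with $\cH^1(\Gamma)\le2L$.

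Choose finite sets $F_1\subset F_2\subset\cdots\subset K$, with $\#F_1\ge2$, whose union is dense in $K$. Propositions \ref{p:graph} and \ref{p:network} give compact sets $E_n\supset F_n$ with $\cH^1(E_n)\le C_1(d)L$ that are $C_2$-quasiconvex, where $C_2$ is absolute ($10^{14}$ will do). They lie in the closed convex hull of $\Gamma$, which is compact. By Theorem \ref{t:golab} we may assume that they converge to a compact connected set $\tilde\Gamma$ with $\cH^1(\tilde\Gamma)\le C_1L$. This is (ii). The closed set $\tilde\Gamma$ contains every $F_n$, which gives (i).

For (iii), let $x,y\in\tilde\Gamma$, and choose $x_n,y_n\in E_n$ tending to $x,y$. Join $x_n$ to $y_n$ by a path $[0,1]\to E_n$ with Lipschitz constant at most $C_2|x_n-y_n|$. By the Arzel\`a--Ascoli theorem, a subsequence of these paths converges uniformly. The limit is a path in $\tilde\Gamma$ from $x$ to $y$ of length at most $C_2|x-y|$.
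\end{proof}

\subsection{A consequence in Hilbert space}
Lemma \ref{l:count} and Proposition \ref{p:network} hold, with the same proofs, in any real Hilbert space. This yields a further result if we allow ourselves one quotation. Call a metric space \emph{$\Lambda$-doubling} if each of its balls can be covered by $\Lambda$ balls of half the radius. By \cite[Theorem 1]{BLW}, a finite $\Lambda$-doubling space carries a graph of stretch $3/2$ whose length is at most $C(\Lambda)$ times that of a minimum spanning tree.

\begin{corollary}\label{c:hilbert}
Let $K$ be a subset of a Hilbert space, and suppose that its finite subsets are $\Lambda$-doubling. Then the conclusion of Theorem \ref{t:main} holds, with $C_1=C_1(\Lambda)$ and $C_2$ absolute.
\end{corollary}

\begin{proof}
Take $\Gamma$ and $F_n$ as in the last proof, and a $\delta$-net $X$ of $\Gamma$ containing $F_n$, for a small $\delta$. Since $\Gamma$ is connected, so is the graph joining points of $X$ at distance less than $2\delta$. By \eqref{e:X}, a spanning tree of this graph has length at most $4\cH^1(\Gamma)$. Walking around the tree shows that $F_n$ has a spanning tree of length at most $8\cH^1(\Gamma)$. So the quoted theorem, applied to $F_n$, can replace Proposition \ref{p:graph}. By Lemma \ref{l:count} the set $\Gamma$ is totally bounded, so its closed convex hull is again compact. The rest of the proof is unchanged.
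\end{proof}

Suppose that the part of $K$ in any ball of radius $r$ lies within $r/10$ of a line. That part then splits into ten sets of diameter less than $r/2$, so the corollary applies with $\Lambda=10$. This recovers \cite[Theorem 1.3]{AS} on Reifenberg flat sets. We do not address the conjecture of \cite{AS} that $C_1$ can be taken independent of $d$ for all sets.

\end{document}
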